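\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Independence complexes and subgroup lattices]{Independence complexes and subgroup lattices of finite groups with a normal Sylow subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D30, 20D20, 20D60, 05E45}
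\keywords{Independence complex, subgroup lattice, projectivity, coprime action.}

\begin{abstract}
Lucchini and Stanojkovski conjectured that two finite groups have isomorphic independence complexes exactly when their subgroup lattices admit an index-preserving isomorphism, and they proved this when one of the groups is abelian. We prove the conjecture when one of the groups has a nontrivial normal Sylow subgroup, with no restriction on the quotient. In particular it holds for Frobenius groups, for groups with a Sylow tower, and for all groups whose order lies in a certain set of density one. The main tool is valid in every finite group: the subgroups are determined by the cyclic subgroups together with the knowledge of which pairs $\gen{w,x}$, $\gen{w,y}$ are comparable.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Much recent work asks how far a finite group is determined by a combinatorial structure on its set of elements. The power graph, in which two elements are adjacent when one is a power of the other, is well understood: it determines the poset of cyclic subgroups together with their orders \cite{BP,Cam10}. Cameron \cite{Cam25} proposed to extend this study from graphs to simplicial complexes, one of which had been considered by Pinckney \cite{Pin}.

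A subset $X$ of a finite group $G$ is \emph{independent} if $x\notin\gen{X\setminus\{x\}}$ for all $x\in X$. It is \emph{strongly independent} if every subgroup containing $X$ needs at least $|X|$ generators. These subsets are the simplices of the \emph{independence complex} $\Sigma(G)$ and of its subcomplex $\tilde\Sigma(G)$, respectively. The vertices of both are the nontrivial elements of $G$.

An isomorphism between subgroup lattices is called a \emph{projectivity}, and it is \emph{index-preserving} if it preserves the orders of subgroups. Lucchini and Stanojkovski showed that an index-preserving projectivity from $G_1$ to $G_2$ induces an isomorphism $\Sigma(G_1)\to\Sigma(G_2)$ that carries $\tilde\Sigma(G_1)$ onto $\tilde\Sigma(G_2)$ \cite[Prop.~2.23]{LS}. They conjectured that, conversely, such a projectivity exists whenever $\Sigma(G_1)\cong\Sigma(G_2)$. They proved this for $G_1$ abelian, using the structure of modular $p$-groups \cite[Thm.~1.1]{LS}, and observed that it holds for $G_1$ simple \cite[Rem.~2.16]{LS}; see also the survey \cite[\S 6.2]{Cam26}. They also pointed out the lack of a method for reading subgroups off the complex. We develop such a method and obtain the following.

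\begin{theorem}\label{t:main}
Let $G_1$ and $G_2$ be finite groups, and assume that $G_1$ has a nontrivial normal Sylow subgroup. Then $\Sigma(G_1)\cong\Sigma(G_2)$ if and only if there is an index-preserving projectivity from $G_1$ to $G_2$.
\end{theorem}

\noindent
Nothing is assumed on the Sylow subgroup, on the quotient, or on the action. Thus the theorem covers all groups with a Sylow tower and all Frobenius groups, and the quotient may be any finite group, solvable or not.

The basic difficulty is that the complex records that a triple is dependent, but not which of its members is generated by the other two. Our second result says that slightly more information is enough, in every finite group. Two subgroups are \emph{comparable} if one contains the other.

\begin{theorem}\label{t:comp}
Let $\varphi:G_1\to G_2$ be a bijection between finite groups such that $\varphi(\gen{x})=\gen{\varphi(x)}$ for all $x\in G_1$. Assume that, for all $w,x,y\in G_1$, the subgroups $\gen{w,x}$ and $\gen{w,y}$ are comparable if and only if $\gen{\varphi(w),\varphi(x)}$ and $\gen{\varphi(w),\varphi(y)}$ are. Then a subset $H$ of $G_1$ is a subgroup if and only if $\varphi(H)$ is a subgroup.
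\end{theorem}

\noindent
Theorem~\ref{t:main} has the following consequences. The first answers \cite[Qs.~2.30]{LS} for the groups in question, and the second answers \cite[Qs.~2.9]{LS} in full.

\begin{corollary}\label{c:main}
Let $G_1$ and $G_2$ be finite groups.
\begin{enumerate}[label=$(\arabic*)$]
\item If $G_1$ has a nontrivial normal Sylow subgroup and $\Sigma(G_1)\cong\Sigma(G_2)$, then $\tilde\Sigma(G_1)\cong\tilde\Sigma(G_2)$.
\item If $\Sigma(G_1)=\tilde\Sigma(G_1)$ and $\Sigma(G_1)\cong\Sigma(G_2)$, then $\Sigma(G_2)=\tilde\Sigma(G_2)$.
\item If the prime $p$ does not divide $|G_1||G_2|$, then $\Sigma(G_1\times C_p)\cong\Sigma(G_2\times C_p)$ if and only if there is an index-preserving projectivity from $G_1$ to $G_2$.
\item The integers $n$ such that the conjecture holds for all groups of order $n$ have natural density $1$.
\end{enumerate}
\end{corollary}

\noindent
We do not settle the conjecture for groups without a nontrivial normal Sylow subgroup.

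An isomorphism of independence complexes need not map subgroups to subgroups (Example~\ref{ex:flex}), so it has to be corrected. In Section~\ref{s:laws} we correct it on cyclic subgroups. Theorem~\ref{t:comp} is proved in Section~\ref{s:comp}. In Section~\ref{s:p} we treat $p$-groups, where the correction comes from Sylow's theorem applied to the automorphism group of the complex. In Section~\ref{s:sylow} we use the normal Sylow subgroup to verify the hypothesis of Theorem~\ref{t:comp} for a complement, and we show that only two kinds of ambiguity remain, both of which can be removed. Theorems~\ref{t:main} and~\ref{t:comp} do not depend on the classification of finite simple groups.

\smallskip
\noindent
\textbf{Notation.} All groups are finite. We write
\begin{itemize}
\item $|g|$ for the order of $g$, and $g^x=x^{-1}gx$;
\item $\Phi(G)$ for the Frattini subgroup of $G$;
\item $C_n$ for a cyclic group of order $n$, and $\phi$ for Euler's function.
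\end{itemize}
A subgroup is \emph{primary} if it is nontrivial, cyclic and of prime power order. A subgroup is determined by the primary subgroups it contains. We use freely that $\Phi(U)\le\Phi(W)$ for $p$-groups $U\le W$, and that a nontrivial $p$-group has $1\bmod p$ subgroups of order $p$.

\section{Two group laws on one set}\label{s:laws}

\noindent
We begin by adapting Cameron's argument for power graphs \cite{Cam10}, as corrected by Bubboloni and Pinzauti \cite{BP}.

\begin{proposition}\label{p:cyclic}
If $\Sigma(G_1)\cong\Sigma(G_2)$, then there is a bijection $\varphi:G_1\to G_2$ that induces an isomorphism of complexes and satisfies $\varphi(\gen{x})=\gen{\varphi(x)}$ for all $x$.
\end{proposition}

\begin{proof}
Extend an isomorphism $\varphi$ of complexes by $\varphi(1)=1$. It is then an isomorphism of power graphs. If a nontrivial element is adjacent to all others, then each group is cyclic or generalized quaternion \cite[Prop.~4]{Cam10}. These are distinguished by their power graphs, so $G_1\cong G_2$ and we are done. Assume this is not the case.

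Call \emph{$C$-class} the set of generators of a cyclic subgroup, and \emph{$N$-class} a class of elements with the same closed neighbourhood in the power graph. An $N$-class is either a $C$-class or \emph{compound}, that is, of the form $\{z\in\gen{y}:|z|>p^s\}$ with $p$ prime, $|y|=p^r$ and $r\ge s+2$. The map $\varphi$ preserves these two types, and it preserves the parameters $p,r,s$ of a compound class; see \cite[Props.~10 and~13]{BP} and \cite[Lems.~2.13 and~2.14]{LS}.

Say that two vertices are twins if they are equal or their transposition is an automorphism of the complex. This is an equivalence relation preserved by $\varphi$, and it holds on each $C$-class. Let $T$ be the intersection of a compound class with a twin class. Then $|T|$ is a sum of distinct numbers $\phi(p^k)$ with $k\geq 1$, and such a sum determines its terms. So $T$ and $\varphi(T)$ contain elements of the same orders. After composing $\varphi$ with a permutation of each such $T$, we may assume that $\varphi$ maps $C$-classes onto $C$-classes.

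Let $1\ne\gen{y}<\gen{x}$, and suppose that $\gen{\varphi(x)}<\gen{\varphi(y)}$. Comparing the sizes of the $C$-classes gives $\phi(|x|)=\phi(|y|)$. Hence $|y|$ is odd and $|\varphi(y)|$ is even. So $\varphi(y)$ is equal or adjacent to an involution, while $y$ is not. This is impossible, since the involutions are the nontrivial elements forming a $C$-class of size $1$. Thus $\varphi$ preserves inclusions of cyclic subgroups, and so does $\varphi^{-1}$.
\end{proof}

\noindent
From now on we identify the two groups as sets, so that $G_1$ and $G_2$ are two group laws on a set $G$. We write $\cdot_i$ and $\gen{X}_i$ for products and generated subgroups in $G_i$. A subset is a \emph{common} subgroup if it is a subgroup for both laws.

\begin{definition}
The laws $G_1$ and $G_2$ are \emph{compatible} if $\gen{x}_1=\gen{x}_2$ for all $x$ and $\Sigma(G_1)=\Sigma(G_2)$. An entry of a triple $(x,y,z)$ is a \emph{root} in $G_i$ if it lies in the subgroup of $G_i$ generated by the other two entries. Roots are counted by position.
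\end{definition}

\noindent
A triple has no root exactly when its entries are distinct and form a simplex. So for compatible laws, having a root does not depend on the law, although the roots themselves may. If two laws have the same cyclic subgroups, then the same pairs generate cyclic groups. In particular, two elements of coprime orders commute for one law if and only if they commute for the other.

For compatible laws, let $\mathcal A$ be the group of permutations of the set of cyclic subgroups that preserve orders, inclusion and independence. It acts on the subsets of $G$ that are unions of cyclic subgroups. Conjugation by an element, in either group, gives an element of $\mathcal A$. Every element of $\mathcal A$ is induced by a permutation of $G$, and transporting a law along this permutation gives an isomorphic law compatible with the original one.

\begin{example}\label{ex:flex}
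The dihedral group of order $18$ has no independent triples, so its nine reflections are permuted arbitrarily by $\mathcal A$. In the Frobenius group $(C_3\times C_3)\rtimes Q_8$, the three cyclic subgroups of order $4$ of one complement can be permuted while all other cyclic subgroups stay fixed. In both cases $\mathcal A$ does not preserve the set of subgroups. These examples illustrate the two ambiguities that we will meet in Section~\ref{s:sylow}.
\end{example}

\section{Recovering subgroups from comparability}\label{s:comp}

\noindent
In this section we assume the hypotheses of Theorem~\ref{t:comp} and identify the two sets through $\varphi$. The subgroups $\gen{w,x}$ and $\gen{w,y}$ are comparable exactly when $x$ or $y$ is a root of $(w,x,y)$. The hypothesis can therefore be restated as follows:
\begin{equation}\label{e:roots}
\begin{gathered}
\text{if a triple has at most one root for one law,}\\
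\text{then it has the same roots for the other.}
\end{gathered}
\end{equation}
In particular, having at least two roots does not depend on the law.

\begin{lemma}\label{l:funnel}
Let $g\in\gen{x,y}_2\setminus\gen{x,y}_1$. Then the following hold, as do the statements obtained by exchanging the laws:
\begin{enumerate}[label=$(\arabic*)$]
\item $\gen{x,g}_1=\gen{y,g}_1$;
\item in $G_1$, every subgroup of $\gen{x,g}_1$ containing $x$ or $y$ is comparable with $\gen{x,y}_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triple $(x,y,g)$ has different roots for the two laws. By \eqref{e:roots} it has two roots in $G_1$, and these are $x$ and $y$. This is (1).

For (2) it suffices to show that $\gen{x,h}_1=\gen{y,h}_1$ for every $h\in\gen{x,g}_1\setminus\gen{x,y}_1$. If $h\in\gen{x,y}_2$, apply (1). Otherwise $h$ lies in $\gen{x,g}_1=\gen{y,g}_1$, but in neither $\gen{x,g}_2$ nor $\gen{y,g}_2$. Then (1), with the laws exchanged, gives $\gen{x,h}_2=\gen{g,h}_2=\gen{y,h}_2$. So $(x,y,h)$ has two roots in $G_2$, hence in $G_1$, where they must be $x$ and $y$.
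\end{proof}

\noindent
We need Wielandt's generalization of Frobenius' theorem \cite{Wie}: if $N\trianglelefteq K\le B$ and $K\cap K^g\le N$ for all $g\in B\setminus K$, then $B$ has a normal subgroup $B_0$ with $B=KB_0$ and $K\cap B_0=N$.

\begin{lemma}\label{l:wielandt}
Let $K$ be a noncyclic maximal subgroup of a group $B$. Let $N$ be the subgroup generated by the intersections $K\cap M$, where $M\neq K$ runs over the other maximal subgroups, and assume that $N\ne K$. Then $N\trianglelefteq K$, the subgroup $N$ lies in a maximal subgroup other than $K$, and one of the following holds:
\begin{enumerate}[label=$(\arabic*)$]
\item $|K:N|$ is prime;
\item $N=\Phi(B)$, and $B/N$ is a Frobenius group whose complement has prime order and acts irreducibly on the elementary abelian kernel $K/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $N\trianglelefteq K$. If $K$ is not normal, then Wielandt's theorem applies, and $B_0\neq B$. A maximal subgroup $M$ containing $B_0$ differs from $K$, so $M=(M\cap K)B_0=B_0$. Thus $K/N\cong B/B_0$ has prime order.

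Assume that $K$ is normal, so that $N$ is normal too. As $B$ is noncyclic, it has a maximal subgroup $M\ne K$. For any such $M$ we have $MN\cap K=N\ne K$, whence $N\le M$ and $M\cap K=N$. So $N=\Phi(B)$ and $|M:N|=|B:K|$ is prime. If $M$ is normal, then (1) holds. Otherwise $M/N$ acts fixed-point-freely on $K/N$ and so normalizes one of its Sylow subgroups. The maximality of $M$ now gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
For a contradiction, let $H$ be a set of least size that is a subgroup for exactly one of the laws, say for $G_1$. Then $H$ is noncyclic, and all smaller subgroups of either group are common. Let $\Gamma$ be the set of elements that belong to a pair generating $H$ in $G_1$, and put $I=H\setminus\Gamma$.

\step{Step 1: $\gen{I}_1\neq H$.}
If $u\in I$ and $w\in H$, then $\gen{u,w}_1$ is common, so $u\cdot_2w\in H$. Hence $I$ lies in the stabilizer of $H$ under left multiplication in $G_2$. This stabilizer is a subgroup of $G_2$ properly contained in $H$, so it is common.

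\step{Step 2: there is a subgroup $L\supsetneq H$ of $G_2$ such that every element of $\Gamma$ belongs to a pair $x,y\in H$ with $\gen{x,y}_1=H$ and $\gen{x,y}_2=L$.}
There are $x,y\in H$ with $\gen{x,y}_2\not\subseteq H$, and every such pair generates $H$ in $G_1$. Choose one with $L=\gen{x,y}_2$ maximal. If $w\in H\setminus L$, then Lemma~\ref{l:funnel}(1) gives $\gen{x,w}_2\supsetneq L$, which is impossible. So $H\subsetneq L$.

Call a pair in $H$ \emph{full} if it generates $L$ in $G_2$, and let $\Gamma_0$ be the set of members of full pairs. Suppose that $x,y$ is full and $\gen{x,w}_1=H$. Then $(x,y,w)$ has two roots, so $x$ or $y$ is a root in $G_2$, and $w\in\Gamma_0$. Consequently, if some element of $\Gamma$ is not in $\Gamma_0$, there are $w,w'\notin\Gamma_0$ with $\gen{w,w'}_1=H$. Then each $x\in\Gamma_0$ is the only root of $(x,w,w')$ in $G_1$, so $x\in\gen{w,w'}_2$ by \eqref{e:roots}. This makes $w,w'$ full, a contradiction.

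\step{Step 3: $H$ is an $r$-group for some prime $r$, and for each $g\in L\setminus H$ it is normal of odd prime index $q\neq r$ in $B=\gen{H,g}_1$.}
By Step 2 and Lemma~\ref{l:funnel}, we have $B=\gen{w,g}_1$ for each $w\in\Gamma$, and every subgroup of $B$ meeting $\Gamma$ is comparable with $H$. Fix a full pair $x,y$ and a maximal subgroup $K$ of $B$ containing $H$.

Let $t\in K\setminus H$. As $\gen{x,t}_1$ and $\gen{y,t}_1$ contain $H$, the triple $(x,y,t)$ has two roots. Exchanging $x$ and $y$ if necessary, we have $y\in\gen{x,t}_2$, and so $g\in\gen{x,t}_2\setminus\gen{x,t}_1$. By Lemma~\ref{l:funnel}(2), every subgroup of $B$ containing $H$ or $t$ is comparable with $\gen{H,t}_1$.

Now let $M\ne K$ be a maximal subgroup of $B$. Taking $t\in K\setminus M$ shows that $M$ does not contain $H$. So $M$ is comparable with no subgroup between $H$ and $K$, and therefore $M\cap K\subseteq I$. By Step 1, Lemma~\ref{l:wielandt} applies and gives a subgroup $N\subseteq I$. Since $y$ and all $x\cdot_1y^k$ lie in $\Gamma$, the group $H/N$ is neither trivial nor of prime order. Thus case (2) of the lemma holds, and $H/N\cong C_r\times C_r$ for some prime $r$. An element $t\in K\setminus H$ would make $\gen{x,t}_1/N$ elementary abelian of rank $3$, so $K=H$. The prime $q=|B:H|$ differs from $r$, and it is odd because the action on $C_r\times C_r$ is irreducible.

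Finally, $H$ is nilpotent, because it is normal and $H/\Phi(B)$ is abelian. If $H$ were not an $r$-group, then its Sylow subgroups would be common and would commute for both laws, and $H$ would be common.

\step{Step 4: the contradiction.}
By Step 3, every element of $L\setminus H$ has order $qr^k$ for some odd prime $q\ne r$. So the Sylow $r$-subgroups of $L$ are proper subsets of $H$ and hence common. It follows that they are the $r+1$ maximal subgroups of $H$, and $r+1$ divides $|L|$. If $r$ is odd, then $L\setminus H$ contains an involution, which is impossible.

So $r=2$. The subgroup $F=\Phi(H)$ has index $2$ in each of the three Sylow $2$-subgroups of $L$, and $L$ is generated by two of them. Hence $F\trianglelefteq L$ and $L/F\cong \mathrm{Sym}(3)$. Take $g\in L$ of order $3$. Then $B=\gen{H,g}_1$ has order $3|H|=2|L|$, so there is $h\in B\setminus L$.

Let $w\in H\setminus F=\Gamma$. The proper subgroups of $L$ are smaller than $H$, hence common, while $\gen{w,g}_1=B$. So $\gen{w,g}_2=L$. By Lemma~\ref{l:funnel} with the laws exchanged, every subgroup of $\gen{g,h}_2$ containing $w$ or $g$ is comparable with $L$. Choose a subgroup $B'$ of $\gen{g,h}_2$ in which $L$ is maximal. Any other maximal subgroup of $B'$ contains no element of $H\setminus F$ and no $L$-conjugate of $g$, so it meets $L$ inside $F$. By Lemma~\ref{l:wielandt} the group $L/F$ is abelian, a contradiction.
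\end{proof}

\section{Groups of prime power order}\label{s:p}

\noindent
The next result shows that, for $p$-groups, it is enough to bring the two conjugation actions into one Sylow subgroup of $\mathcal A$.

\begin{proposition}\label{p:pgroups}
Let $G_1$ and $G_2$ be compatible laws on a set of $p$-power size. Assume that some $p$-subgroup $S$ of $\mathcal A$ contains the conjugations of both groups. Then $G_1$ and $G_2$ have the same subgroups.
\end{proposition}

\begin{proof}
We use induction on the order. The group $S$ fixes some subgroup $Z=\gen{z}$ of order $p$, and $Z$ is central for both laws. For $\sigma\in S$, the hypothesis also holds for $G_1$ and its transport along $\sigma$. So everything that we prove to be independent of the law is also $S$-invariant.

\step{Step 1: the subgroups avoiding $Z$ are common.}
Let $X$ be independent with $z\notin X$. If $z\notin\gen{X}_i$, then $\gen{X,z}_i=\gen{X}_i\times Z$ and $X\cup\{z\}$ is independent. Hence $z\in\gen{X}_i$ if and only if $X\cup\{z\}$ is dependent. Every set contains an independent subset generating the same subgroup, so the family of sets $Y$ with $z\notin\gen{Y}_i$ does not depend on $i$. Its maximal members are therefore common subgroups. Apply induction to each of them, with its stabilizer in $S$.

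\step{Step 2: $C\cdot_1Z=C\cdot_2Z$ for every cyclic subgroup $C$.}
We may assume that $C\ne1$ avoids $Z$. Let $C_0$ be the maximal subgroup of $C$. Call \emph{point} a subgroup that avoids $Z$ and contains $C_0$ with index $p$. Points are common by Step 1. For each law, the number of subgroups containing $C_0$ with index $p$ is $1\bmod p$, and only $C_0Z$ is not a point. So the number of points is divisible by $p$. Exactly $p$ points lie in $C\cdot_iZ$, and they cover $(C\cdot_iZ)\setminus(C_0\cdot_iZ)$. By induction on $|C|$, it suffices to show that these $p$ points do not depend on $i$.

Suppose first that $C$ and another point lie in a subgroup $M$ of order $p|C|$ that avoids $Z$. Then $M/C_0\cong C_p\times C_p$ for both laws. Let $C'\ne C$ be a point in $C\cdot_1Z$. For each of the $p$ points $D\neq C$ in $M$, the subgroup $\gen{C',D}_1$ has order $p|C|$ and avoids $Z$, so it is common. Hence $C'$ centralizes $D/C_0$ in $G_2$. These points $D$ generate $M$, so $C'$ normalizes $C$ in $G_2$. Then $\gen{C,C'}_2$ has order $p|C|$. It contains $Z$, since $\gen{C,C'}_1$ does, and so it equals $C\cdot_2Z$.

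Suppose now that there is no such $M$. The stabilizer $S_C$ fixes the point $C$, so it fixes at least $p$ points. Let $D\neq C$ be one of them. For each $i$, the group $S_C$ contains the conjugations by $C$ in $G_i$, so $C\cdot_iD$ is a subgroup of order $p|C|$. It must contain $Z$, so $D\le C\cdot_iZ$. Thus, for both laws, the points in $C\cdot_iZ$ are those fixed by $S_C$.

\step{Step 3: the subgroups containing $Z$ are common.}
By Step 2, the cyclic subgroups $CZ/Z$ of $G_1/Z$ and $G_2/Z$ correspond to each other, preserving orders and inclusion. A family $(C_jZ/Z)_j$ is independent if and only if every family $(C'_j)_j$ of cyclic subgroups with $C_j'Z=C_jZ$ is independent. Indeed, a dependence in the quotient can be lifted by changing one generator by an element of $Z$. So the quotients can be identified with compatible laws on one set. The group $S$ acts on their cyclic subgroups, and induction applies.
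\end{proof}

\section{Groups with a normal Sylow subgroup}\label{s:sylow}

\noindent
Throughout this section, $G_1$ and $G_2$ are compatible laws and $P\neq1$ is a normal Sylow $p$-subgroup of $G_1$. The set $P$ consists of all the $p$-elements, so it is also a normal Sylow subgroup of $G_2$. The two conjugation actions of $P$ give two $p$-subgroups of $\mathcal A$. After transporting $G_2$ by an element of $\mathcal A$, we may assume by Sylow's theorem that they lie in one $p$-subgroup. By Proposition~\ref{p:pgroups},
\begin{equation}\label{e:P}
\text{all subgroups of $P$ are common.}
\end{equation}
In particular, joins and Frattini subgroups inside $P$ do not depend on the law, and neither does the \emph{Frattini series} $P_0=P$, $P_{j+1}=\Phi(P_j)$. The situation is symmetric in the two laws, and we assume that $P\ne G$.

By the Schur--Zassenhaus theorem, the complements to $P$ are conjugate under $P$, and every subgroup has the form $KW$, with $K$ contained in a complement and $W\le P$ normalized by $K$. If an element $a$ lies in a complement $M$, then the complements containing $a$ are the $M^x$ with $x\in C_P(a)$. We use these facts, Maschke's theorem and the basic properties of coprime action without further mention.

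\subsection{Complements and invariant subgroups}

\begin{lemma}\label{l:compl}
The complements to $P$ are common.
\end{lemma}

\begin{proof}
Let $M$ be a complement in $G_1$, and let $X\subseteq M$ be independent with $\gen{X}_2=\gen{M}_2$. For $1\ne u\in P$, the set $X\cup\{u\}$ is independent in $G_1$, so $u\notin\gen{M}_2$. Hence $|\gen{M}_2|\le|G:P|=|M|$.
\end{proof}

\noindent
Let $a\ne1$ be a $p'$-element and $A=\gen{a}$. For either law, write $\Lambda(a)=\Lambda(A)$ for the lattice of subgroups of $P$ normalized by $a$. For $v\in P$, let $\cl_a(v)=\gen{a,v}\cap P$ be the smallest member containing $v$. We call the members of this form \emph{principal}. The centralizer $C_P(a)$ does not depend on the law. Neither does the comparability of $\cl_a(u)$ and $\cl_a(v)$, since it is equivalent to $(a,u,v)$ having a root.

\begin{lemma}\label{l:Lambda}
The lattice $\Lambda(a)$ does not depend on the law.
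\end{lemma}

\begin{proof}
Let $U$ be minimal among the subgroups of $P$ normalized by $a$ in $G_1$ but not in $G_2$. By \eqref{e:P}, its proper $a$-invariant subgroups in $G_1$ generate a proper subgroup $U_0$. So $\cl_a(u)=U$ in $G_1$ for all $u\in U\setminus U_0$. In $G_2$ the subgroups $\cl_a(u)$, for these $u$, then form a chain, whose largest member $W$ properly contains $U$. It follows that, in $G_1$, we have $\cl_a(w)\ge U$ for all $w\in W\setminus U$.

Let $P_j$ be the last term of the Frattini series containing $U$. Then $W\le P_j$. In $G_1$ there is an $a$-invariant subgroup $Q$ with $P_{j+1}\le Q<P_j$ and $P_j=UQ$. Since $W=U(W\cap Q)$, there is $w\in (W\cap Q)\setminus U$. But $\cl_a(w)\le Q$ does not contain $U$, a contradiction.
\end{proof}

\noindent
A member of $\Lambda(a)$ is a \emph{waist} if it is comparable with all members, or equivalently with all principal ones. We say that $U\in\Lambda(a)$ has \emph{irreducible top} if $a$ acts irreducibly on $U/\Phi(U)$. In that case $\Phi(U)$ contains every member of $\Lambda(a)$ properly contained in $U$.

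\begin{lemma}\label{l:waist}
Let $U<W$ be members of $\Lambda(a)$. If $\cl_a(w)$ is comparable with $U$ for all $w\in W$, then $U\le\Phi(W)$. In particular, every waist is a term of the Frattini series.
\end{lemma}

\begin{proof}
Otherwise $W=UQ$ for some $Q\in\Lambda(a)$ with $Q<W$. For $w\in Q\setminus U$, the subgroup $\cl_a(w)$ is not comparable with $U$. For the last assertion, take for $W$ the last term of the series that contains a given nontrivial waist.
\end{proof}

\subsection{Distances}

\noindent
For $x,y\in G$, put
\[
d_i(x,y)=\gen{x,y}_i\cap P,\qquad \Delta(x,y)=\{v\in P:(x,y,v)\text{ has a root}\}.
\]
The set $\Delta(x,y)$ does not depend on the law, and
\begin{equation}\label{e:Delta}
\begin{gathered}
d_i(x,y)\subseteq\Delta(x,y),\text{ with equality if}\\
\text{neither of $xP$, $yP$ is a power of the other in $G_i/P$.}
\end{gathered}
\end{equation}

From now on $A=\gen{a}$ and $B=\gen{b}$ denote primary $p'$-subgroups, and we write $d_i(A,B)=d_i(a,b)$. We call $A$ and $B$ \emph{parallel} in $G_i$ if they are conjugate under $P$ in $G_i$, that is, if $A\cdot_iP=B\cdot_iP$. Each complement contains exactly one member of each parallel class.

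Let $A$ and $B$ be parallel in $G_i$. Their \emph{distance} $U=d_i(A,B)$ is the smallest member of $\Lambda(A)$ such that $B\le A\cdot_iU$. It is principal and satisfies $U=[U,A]$, or equivalently $C_U(A)\le\Phi(U)$. Conversely, if $U=\cl_a(u)$ satisfies $C_U(A)\le\Phi(U)$, then $U=d_i(a,a^u)$. A member of $\Lambda(A)$ belongs to $\Lambda(B)$ if and only if it is normalized by $U$ in $G_i$. For three parallel subgroups we have the triangle inequality
\[
d_i(B,C)\le\gen{d_i(A,B),d_i(A,C)}.
\]

\begin{lemma}\label{l:dist}
Let $A\ne B$ be parallel in $G_i$, and let $U=d_i(A,B)$.
\begin{enumerate}[label=$(\arabic*)$]
\item $\Delta(a,b)$ is the set of $v\in P$ such that $\cl_a(v)$ is comparable with $U$.
\item If the top of $U$ is reducible, there is $A'$ parallel to $A$ in $G_i$ with $d_i(A,A')<U$ and $d_i(A',B)<U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $G_i$. For (1), put $W=\gen{U,\cl_a(v)}$. The entry $v$ is a root of $(a,b,v)$ if and only if $\cl_a(v)\le U$. The entry $b$ is a root if and only if $\cl_a(v)=W$, and $a$ is a root if and only if $\cl_b(v)=W$. The last two conditions are equivalent, because $A$ and $B$ induce the same group on $W/\Phi(W)$.

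For (2), write $U=U_1U_2$ with $U_1,U_2\in\Lambda(A)$ proper subgroups of $U$ containing $\Phi(U)$. Then $B=A^{u_1u_2}$ with $u_j\in U_j$, and we take $A'=A^{u_1}$.
\end{proof}

\begin{lemma}\label{l:t}
Let $A\neq B$ be parallel in $G_1$, and assume that $U=d_1(A,B)$ is a waist of $\Lambda(A)$. If a complement $M\ge A$ contains an element $t$ with $\gen{a,t}$ noncyclic, then $d_2(A,B)\le U$.
\end{lemma}

\begin{proof}
The subgroup $U$ is normal for both laws, by Lemma~\ref{l:waist}. It is not centralized by $A$, so it contains $C_P(A)$, and by conjugation it contains $C_P(B)$.

Let $s$ be $t$ or $a\cdot_2t$. Then $s\in M$, and neither of $a,s$ is a power of the other. By \eqref{e:Delta},
\[
d_2(b,s)\subseteq\Delta(b,s)=d_1(b,s)\le U,
\]
where the last inclusion holds because $b,s\in M\cdot_1U$. So in $G_2/U$ the images of $b$ and $s$ lie in one complement. The image of $b$ has no nontrivial fixed points on $P/U$, so it lies in a unique complement. This complement contains the images of $t$ and $a\cdot_2t$, hence that of $a$.
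\end{proof}

\noindent
The next two propositions describe all the ways in which the two laws can disagree on parallelism and on distances.

\begin{proposition}\label{p:parallel}
Let $A$ and $B$ be parallel in $G_1$ but not in $G_2$. Then $d_1(A,B)=P$, the group $A$ acts irreducibly and nontrivially on $P/\Phi(P)$, and $A$ contains every $p'$-element centralizing $P$.
\end{proposition}

\begin{proof}
The last two assertions depend only on the parallel class of $A$ in $G_1$. By repeated use of Lemma~\ref{l:dist}(2), we may therefore assume that $U=d_1(A,B)$ has irreducible top.

Choose generators with $b=a^u$ in $G_1$, where $u\in U\setminus\Phi(U)$. Put $L=\gen{a,b}_2$, and let $K\ge A$ be a complement to $L\cap P$ in $L$. Then $K=\gen{a,b'}_2$ for an $L$-conjugate $b'$ of $b$, and $K$ is noncyclic. By \eqref{e:Delta}, the set $\Delta(a,b)=L\cap P$ is a subgroup. The group $L$ normalizes every member of $\Lambda(A)\cap\Lambda(B)$, and in particular $U$.

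\step{Step 1: if $t\notin A$ centralizes $U$ and lies in a complement containing $A$, then $t\notin L$.}
In $G_1$ the groups $\gen{a,t}$ and $\gen{b,t}=\gen{a,t}^u$ are $p'$-groups, so neither contains both $a$ and $b$. Moreover $\gen{a,t}\cap AU=A$, so $t\notin\gen{a,b}$. Hence $(a,b,t)$ has no root.

\step{Step 2: $K/C_K(U)$ is noncyclic.}
This group is generated by the images of $a$ and $b'$, which have the same prime power order $|A:C_A(U)|$. If it were cyclic, we would have $K=AC_K(U)$, and so $K=A$ by Step 1.

\step{Step 3: $U$ is a waist.}
Suppose that $W\in\Lambda(A)$ is not comparable with $U$, and put $U_0=\Phi(U)$. We work in $G_1$. As $U_0\le\Phi(\gen{W,U})$, the subgroup $\gen{W,U_0}$ does not contain $U$. It contains $U_0$ properly, so $N_P(U_0)/U_0$ has a minimal $A$-invariant subgroup different from $U/U_0$. Some minimal $A$-invariant subgroup is central. So we can choose one, say $V/U_0\ne U/U_0$, that commutes with $U/U_0$. Then $\Phi(UV)=U_0$, and $E=UV/U_0$ is the direct sum of two irreducible modules. For $v\in V\setminus U_0$, Lemma~\ref{l:dist}(1) gives $v\notin\Delta(a,b)$.

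If the two modules are not isomorphic, then $\cl_a(uv)=UV$. So $uv$ and $u$ lie in the subgroup $\Delta(a,b)$, a contradiction.

If they are isomorphic, then $E$ has length $2$ and at least three maximal submodules. By Lemma~\ref{l:Lambda} this is also true in $G_2$. There, $E$ is a plane over the field generated by $a$, and the maximal submodules are its lines. Their preimages are normalized by $U$, so they belong to $\Lambda(B)$ and are $K$-invariant. An additive automorphism of a plane that preserves every line is a scalar. Thus $K$ induces a cyclic group on $U/\Phi(U)$, hence on $U$, contrary to Step 2.

\step{Step 4: conclusion.}
By Step 3 and Lemma~\ref{l:dist}(1), we have $d_2(A,B)=\Delta(a,b)=P$. Lemma~\ref{l:t}, with $t=b'$, gives $U=P$.

The $p'$-elements centralizing $P$ form a subgroup $O$ that is normal for both laws and lies in every complement. Suppose that $c\in O\setminus A$, and let $c'$ generate the cyclic group $\gen{c,u}$. Then $b$ is a root of $(a,b,c')$ in $G_1$. By Step 1 we have $c'\notin L$, so $a$ or $b$ is a root in $G_2$. Hence $L$ is cyclic modulo $OP$, contrary to Step 2.
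\end{proof}

\begin{proposition}\label{p:distance}
Let $A$ and $B$ be parallel for both laws, with $d_1(A,B)\ne d_2(A,B)$. Then the two distances are comparable, and they and all members of $\Lambda(A)$ between them are waists. Moreover, the complements to $P$ are cyclic of prime power order.
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:dist}(1) and~\ref{l:waist}, the following holds for every pair that is parallel for both laws:
\begin{enumerate}[label=$(*)$]
\item the two distances are comparable with the same principal members, and if they differ, then one lies in the Frattini subgroup of the other.
\end{enumerate}
By symmetry we assume that $U=d_1(A,B)$ and $U'=d_2(A,B)$ satisfy $U\le\Phi(U')$.

\step{Step 1: $U$ and $U'$ are waists.}
We first show that $C_P(A)\le U'$. Write $U=\cl_a(u)$, let $v\in C_P(A)$, and put $W=\gen{U,v}$. The module $W/\Phi(W)$ is the direct sum of the images of $U=[U,A]$ and of $\gen{v}$, which have no constituent in common. So $W=\cl_a(uv)$ is principal, and by $(*)$ it is comparable with $U'$. If $W\ge U'$, then $U\le\Phi(W)$ and $W=\gen{v}$, which is absurd. So $v\in U'$.

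Suppose that some $X\in\Lambda(A)$ is not comparable with $U'$. Since $X=[X,A]C_X(A)$, there is a conjugate $C$ of $A$ under $X$ in $G_1$ with $d_1(A,C)\not\le U'$. This distance lies in $X$, so it is not comparable with $U'$. Among all $C$ parallel to $A$ in $G_1$, choose one for which $V=d_1(A,C)$ is maximal subject to not being comparable with $U'$.

As $V\ne P$, Proposition~\ref{p:parallel} shows that $A$, $B$, $C$ are parallel for both laws. By $(*)$, the subgroup $V'=d_2(A,C)$ is comparable with $V$ and not with $U'$. It is principal and satisfies $C_{V'}(A)\le\Phi(V')$, so it also occurs as a distance from $A$ in $G_1$. Hence $V'\le V$.

Put $W=\gen{U',V}$ and $D_i=d_i(B,C)$. Then $U\le\Phi(W)$ and $D_2\le W$. By $(*)$, either $D_2\le D_1$ or $D_1\le\Phi(D_2)$. In the first case the triangle inequality gives
\[
U'\le\gen{V',D_2}\le\gen{V,D_1}\le\gen{V,U},
\]
so $W=V$. In the second case it gives $V\le\gen{U,D_1}\le\Phi(W)$, so $W=U'$. Both contradict the choice of $V$. Thus $U'$ is a waist, and so is $U$ by $(*)$.

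\step{Step 2: the members between $U$ and $U'$ are waists.}
It suffices to consider a principal member $V=\cl_a(v)$ with $U<V\le U'$. Suppose that it is not a waist. We have $C_P(A)<U\le\Phi(V)$, so $V=d_1(A,C)$, where $C=A^v$ in $G_1$. Again $V\neq P$, so $A$, $B$, $C$ are parallel for both laws. From $d_1(B,C)\le V\le\gen{U,d_1(B,C)}$ we get $d_1(B,C)=V$. Now $V$ is not a waist of $\Lambda(C)=\Lambda(A)^v$ either. Step 1, applied to the pairs $A,C$ and $C,B$, gives $d_2(A,C)=d_2(B,C)=V$. Therefore $U'\le V$, and $V=U'$ is a waist after all.

\step{Step 3: the complements.}
Let $M\ge A$ be a complement, and let $q$ be the prime dividing $|A|$. By Lemma~\ref{l:t}, the group $\gen{a,t}$ is cyclic for all $t\in M$.

Suppose that $t\in M$ has prime order different from $q$. In $G_1$, choose $u\in U$ with $b=a^u$, changing the generator $b$ if needed, and put $z=tu$. Then $b=a^z$, so $(a,b,z)$ has a root. On the other hand, \eqref{e:Delta} gives $d_2(a,z)\subseteq d_1(a,z)\le U$, and likewise $d_2(b,z)\le U$. Since $d_2(a,b)>U$, neither $a$ nor $b$ is a root in $G_2$. Nor is $z$, because $|t|$ divides $|z|$ and $\gen{a,b}_2$ is a $\{p,q\}$-group. This is a contradiction.

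So $M$ is a $q$-group with a unique subgroup of order $q$. If it is not cyclic, then it is generalized quaternion, and $A$ is its centre, which lies in $[M,M]$. By Step 2, the involution $a$ is irreducible on $U'/\Phi(U')$, so this section has order $p$. The group $M$ acts on it through an abelian quotient, so $a$ acts trivially. This contradicts $U'=[U',A]$.
\end{proof}

\subsection{Cyclic complements of prime power order}

\noindent
In this subsection the complements are cyclic of prime power order. Then any two primary $p'$-subgroups of the same order are parallel for both laws.

\begin{lemma}\label{l:bad}
Let $W\in\Lambda(A)$ satisfy $A\cdot_1W\ne A\cdot_2W$. Then $W=P_j$ for some $j\geq1$, and the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item $P_{j-1}>P_j>P_{j+1}$ are waists of $\Lambda(A)$ with irreducible factors, and $C_P(A)\le P_{j+1}$;
\item in $G_1$, the group $P_{j-1}$ normalizes every member of $\Lambda(A)$.
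\end{enumerate}
\end{lemma}

\begin{proof}
The two subgroups have the same order, so there is $B$ of order $|A|$ with $U=d_1(A,B)\le W$ and $U'=d_2(A,B)\not\le W$. By Proposition~\ref{p:distance}, we have $U\le W<U'$ and $W=P_j$. Statements (1) and (2) are invariant under conjugation in $G_1$, and the condition $d_2\le P_j$ is an equivalence relation. So by Lemma~\ref{l:dist}(2) we may assume that $U$ has irreducible top. Then all members from $\Phi(U)$ to $U'$ are waists, hence terms of the Frattini series, and $C_P(A)\le\Phi(U)$. This proves (1).

For $X\in\Lambda(A)$, let $N_i$ be the normalizer of $X$ in $P$ for the law $G_i$. The number of subgroups $A'$ of order $|A|$ with $X\in\Lambda(A')$ equals $|N_i:C_{N_i}(A)|$, for both values of $i$. If $U\le N_1$, then $X\in\Lambda(B)$ and so $U'\le N_2$. In that case $N_1$ and $N_2$ contain $C_P(A)$, so they have the same order, and the waist $U'$ lies in $N_1$. Thus, in $G_1$, a member of $\Lambda(A)$ normalized by $U$ is normalized by $U'$.

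We continue in $G_1$. Suppose that $X\in\Lambda(A)$ is minimal subject to not being normalized by $U'$. Then $X<U'$, and $X$ has a unique maximal $A$-invariant subgroup $X_0$, which is normal in $U'$. Put
\[
T=[X,U']X_0,\qquad T_1=[T,U']\Phi(T)X_0.
\]
As $U'/X_0$ is nilpotent, $X\not\le T$, and so $X\cap T=X_0$. For $x\in X$, the map $u\mapsto[x,u]$ is a homomorphism from $U'$ to the elementary abelian group $T/T_1$. It vanishes on $U\le\Phi(U')$. So $XT_1$ is normalized by $U$, hence by $U'$. Then $T\le XT_1$, and $T=(X\cap T)T_1=T_1$. This forces $T=X_0$, so $U'$ normalizes $X$. This contradiction proves (2), since $P_{j-1}\le U'$.
\end{proof}

\noindent
Call the index $j$ \emph{bad} if $A\cdot_1P_j\ne A\cdot_2P_j$ for some $A$.

\begin{lemma}\label{l:allA}
If $j$ is bad, then statements $(1)$ and $(2)$ of Lemma~\ref{l:bad} hold for every $A$ that does not centralize $P_{j-1}$.
\end{lemma}

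\begin{proof}
If $M\cdot_1P_j=M\cdot_2P_j$ for a complement $M$, then the same equality holds for every subgroup of $M$. So there are complements $M,M'$ with $d_1(M,M')\le P_j$ and $U'=d_2(M,M')\not\le P_j$. By Proposition~\ref{p:distance}, we have $U'\geq P_{j-1}$, and $M$ is irreducible on $U'/\Phi(U')$. In $G_2$ we can write $M'=M^x$ with $x\in U'\setminus\Phi(U')$.

Up to conjugation in $G_1$, we may assume that $A\le M$. As $A$ does not centralize $U'$, it has no nontrivial fixed points on $U'/\Phi(U')$. So the subgroup $A'\le M'$ of order $|A|$ satisfies $d_2(A,A')\not\le\Phi(U')$, where $\Phi(U')\geq P_j$. Since $d_1(A,A')\le P_j$, Lemma~\ref{l:bad} applies to $A$ and $P_j$.
\end{proof}

\begin{proposition}\label{p:case1}
If the complements are cyclic of prime power order, then there is an index-preserving projectivity from $G_1$ to $G_2$.
\end{proposition}

\begin{proof}
For each $k$, let $\mathcal F_k$ be the family consisting of the subgroups of $P$, the sets $A\cdot_2W$ with $W\ge P_k$, and the sets $A\cdot_1W$ with $W\not\ge P_k$, where $W\in\Lambda(A)$. We regard each member as the set of its primary subgroups. Then $\mathcal F_0$ is the subgroup lattice of $G_1$, and $\mathcal F_k$ is that of $G_2$ once $P_k=1$. By Lemma~\ref{l:bad}, we have $\mathcal F_k=\mathcal F_{k+1}$ unless $k+1$ is bad. So it suffices to take a maximal run $k+1,\dots,l-1$ of bad indices, and to find a permutation $\psi$ of the primary subgroups that carries $\mathcal F_k$ onto $\mathcal F_l$ and preserves the sizes of the members.

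By Lemma~\ref{l:allA}, applied successively to the indices of the run, each $A$ is of one of two kinds:
\begin{enumerate}[label=(\alph*)]
\item $A$ centralizes $P_k$;
\item $P_k,\dots,P_l$ are waists of $\Lambda(A)$ with irreducible factors, $C_P(A)\le P_l$, and $P_k$ normalizes every member of $\Lambda(A)$ in $G_1$.
\end{enumerate}
Partition the complements into \emph{$j$-classes} of $G_i$ by the relation $d_i\le P_j$. The size of a $j$-class depends only on $j$. The $k$-classes and the $l$-classes do not depend on the law. Hence there is a permutation of the $l$-classes that preserves every $k$-class and carries the $j$-classes of $G_1$ onto those of $G_2$, for all $k<j<l$. For each $l$-class $\mathcal B$, choose $x_{\mathcal B}\in P_k$ that conjugates $\mathcal B$ onto its image in $G_1$.

If $A$ lies in a complement belonging to $\mathcal B$, let $\psi(A)$ be the conjugate of $A$ by $x_{\mathcal B}$ in $G_1$. This is well defined: in case (a) it equals $A$, and in case (b) all complements containing $A$ lie in one $l$-class. Let $\psi$ fix the primary subgroups of $P$. Then $\psi$ is a permutation, and $\Lambda(\psi(A))=\Lambda(A)$. Let $W\in\Lambda(A)$.
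\begin{itemize}
\item If $W\ge P_k$, then $\psi$ preserves $A\cdot_2W$, because $\psi(A')\le A'\cdot_1P_k=A'\cdot_2P_k$ for all $A'$.
\item If $W=P_j$ with $k<j<l$, then $\psi$ maps $A\cdot_1W$ onto $\psi(A)\cdot_2W$, by the choice of the permutation.
\item For any other $W$, it maps $A\cdot_1W$ onto $\psi(A)\cdot_1W$. Indeed, in case (a) it fixes all the primary subgroups involved. In case (b) we have $W\le P_l$, and $\psi$ acts on the primary $p'$-subgroups involved as conjugation by a single element $x_{\mathcal B}$, which normalizes $W$.
\end{itemize}
In the last case, if $W\ge P_l$, then $\psi(A)\cdot_1W=\psi(A)\cdot_2W$ by Lemma~\ref{l:bad}. So $\psi$ carries $\mathcal F_k$ onto $\mathcal F_l$, as required.
\end{proof}

\subsection{The remaining complements}

\noindent
We now assume that the complements are not cyclic of prime power order. By Propositions~\ref{p:parallel} and~\ref{p:distance}, for $W\in\Lambda(A)$ we have
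\begin{equation}\label{e:cosets}
A\cdot_1W=A\cdot_2W,
\end{equation}
except possibly when $W=P$ and $A$ satisfies the conclusions of Proposition~\ref{p:parallel}.

\begin{lemma}\label{l:M}
All subgroups of a complement $M$ are common.
\end{lemma}

\begin{proof}
We verify \eqref{e:roots} for $M$ and apply Theorem~\ref{t:comp}. By symmetry, it suffices to derive a contradiction from a triple $(x,y,g)$ in $M$ such that $x$ is the only root in $G_1$, while $g$ is a root in $G_2$. Let $N$ be the last nontrivial term of the Frattini series. It is elementary abelian, and $C=C_M(N)$ is normal in $M$ for both laws.

\step{Case 1: $\gen{x}\cdot_1N=\gen{x}\cdot_2N$.}
For $1\neq u\in N$, the element $x'=x\cdot_2u$ lies in $\gen{x}\cdot_1N$ but not in $M$. So $(x',y,g)$ has no root in $G_1$. Hence $\gen{x',y}_2$ does not contain $g$, and therefore it does not contain $x$.

Working in $G_2$, put $K=\gen{x,y}$ and let $U$ be an irreducible $K$-submodule of $N$. By the above, the subgroups $\gen{xu,y}$ with $u\in U$ are complements to $U$ in $KU$. They are distinct, since a complement meets $xU$ only once. There are only $|U:C_U(K)|$ complements. So $C_U(K)=1$, and $y$ lies in every complement, which means that $y$ centralizes $U$. As $U$ is arbitrary, $y\in C$ and $x\notin C$. Since $x\in\gen{y,g}_1$, also $g\notin C$.

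Fix $1\ne u\in N$, and let $y'$ generate the cyclic group $\gen{y,u}$. For $c\in C$ and $h\in M\setminus C$, the only possible root of $(c,h,y')$ is $c$, and it is a root in $G_i$ exactly when $c\in\gen{y,h}_i$. So $\gen{y,h}_i\cap C$ does not depend on $i$. Its index in $\gen{y,h}_i$ is $|\gen{h}:\gen{h}\cap C|$, so $|\gen{y,h}_1|=|\gen{y,h}_2|$. Taking $h=x$ and $h=g$ contradicts the inclusions $\gen{y,x}_1<\gen{y,g}_1$ and $\gen{y,g}_2\le\gen{y,x}_2$.

\step{Case 2: $\gen{x}\cdot_1N\ne\gen{x}\cdot_2N$.}
Then \eqref{e:cosets} fails for $N$ and some primary subgroup of $\gen{x}$. So $N=P$, the element $x$ acts irreducibly and nontrivially on $P$, and $C\le\gen{x}$. Hence $C_P(y)$ and $C_P(g)$ are proper subspaces of $P$.

Working in $G_2$, choose $u,v\in P$ such that none of $u$, $v$, $u^{-1}v$ lies in $C_P(y)\cup C_P(g)$. This is possible because a group is not a union of two proper subgroups. For $p$ odd we can take $v=u^{-1}$, and for $p=2$ both centralizers have codimension at least $2$. Still in $G_2$, put $M'=M^u$, $y''=y^v$ and $g''=g^v$. Then $y,g\notin M'$ and $y'',g''\notin M\cup M'$. Let $x'\in M'$ be conjugate to $x$ under $P$ in $G_1$.

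For both laws, each $t\in\{x,x'\}$ is irreducible on $P$ and lies in a unique complement. Suppose that $r,s$ lie together in some complement and that neither lies in the complement containing $t$. Then $\gen{t,r}_i$ and $\gen{t,s}_i$ contain $P$, and $t$ is not a root of $(t,r,s)$. So this triple has a root if and only if the images of $\gen{t,r}_i$ and $\gen{t,s}_i$ in $G_i/P$ are comparable.

We apply this criterion repeatedly. Since $g\in\gen{x,y}_2$, the triple $(x,y'',g'')$ has a root. Since $xP=x'P$ in $G_1$, so does $(x',y'',g'')$. Since $y''P=yP$ and $g''P=gP$ in $G_2$, so does $(x',y,g)$. Reading this last fact in $G_1$, we find that $\gen{x,y}_1$ and $\gen{x,g}_1$ are comparable. But neither $y$ nor $g$ is a root of $(x,y,g)$ in $G_1$, a contradiction.
\end{proof}

\begin{lemma}\label{l:labels}
Let $A$ and $A'$ lie in one complement. Assume that some $B$ is parallel to $A$ in $G_1$ and to $A'$ in $G_2$. Then $\Lambda(A)=\Lambda(A')$ and $C_P(A)=C_P(A')$.
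\end{lemma}

\begin{proof}
We may assume that $A\ne A'$. By Proposition~\ref{p:parallel}, we have $P=[P,A]$, so both groups are generated by their $p'$-elements. By Lemma~\ref{l:Lambda}, they have the same normal subgroups inside $P$. Choose a common series $P=Q_0>\dots>Q_n=1$ of normal subgroups with chief factors. For both laws, $P$ centralizes these factors.

Let $\sigma$ be the composite of a conjugation in $G_1$ and a conjugation in $G_2$, both by elements of $P$, such that $\sigma(A)=A'$. By \eqref{e:P}, it induces an automorphism of the subgroup lattice of $P$. It maps $\Lambda(A)$ onto $\Lambda(A')$ and $C_P(A)$ onto $C_P(A')$, and it fixes every subgroup lying between two consecutive terms $Q_j$. In particular, each $X\le P$ satisfies
\begin{equation}\label{e:graded}
(\sigma X\cap Q_j)Q_{j+1}=(X\cap Q_j)Q_{j+1}\quad\text{for all }j.
\end{equation}
From now on we work in $G_1$, with the $p'$-group $K=\gen{A,A'}$.

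Suppose that $X\in\Lambda(A)$ is minimal subject to not being $K$-invariant. It has a unique maximal $A$-invariant subgroup $X_0$, and $X_0$ is $K$-invariant. Choose $j$ such that $XQ_j$ is $K$-invariant and $XQ_{j+1}$ is not. We factor out $Q_{j+1}$, keep the same names for the images, and put $Y=Q_j/Q_{j+1}$.

The subgroup $X\cap Y$ is fixed by $\sigma$, so it is $K$-invariant. Since $A$ is irreducible on $X/X_0$, this gives $X\cap Y\le X_0$. Thus $XY/X_0$ is elementary abelian and is the direct product of $X/X_0$ and $YX_0/X_0$. Let $X'/X_0$ be a $K$-invariant complement to $YX_0/X_0$. Then $X/X_0$ is the graph of a nonzero, hence injective, $A$-homomorphism $X'/X_0\to YX_0/X_0$.

Let $k$ be the largest index with $X'\cap Q_k\not\le X_0$. By irreducibility, $X'/X_0$ is isomorphic as a $K$-module to
\[
T=(X'\cap Q_k)Q_{k+1}/(X_0\cap Q_k)Q_{k+1}.
\]
So we may view our homomorphism as a map $f:T\to Y/(Y\cap X_0)$. The subgroups $\sigma X_0$, $\sigma X$, $\sigma X'$ are $A'$-invariant, and in the same way they define an injective $A'$-homomorphism $f'$. By \eqref{e:graded}, it has the same domain and codomain as $f$.

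Let $T_1\le T$ correspond to $X_0\le X_1\le X'$. Then $f(T_1)$ is the image of $\gen{X_1,\,X\cap X_1Y}\cap Y$. This expression involves only joins and meets, so \eqref{e:graded} gives $f'(T_1)=f(T_1)$. Two injective linear maps with the same effect on subspaces differ by a scalar. Hence $f$ commutes with $A'$, and $X$ is $K$-invariant, a contradiction.

So $\Lambda(A)\subseteq\Lambda(A')$, and equality holds because the two sets have the same size. In particular $A'$ normalizes $C_P(A)$. By \eqref{e:graded}, it centralizes each factor of the series induced on $C_P(A)$, so it centralizes $C_P(A)$. The two centralizers have the same order, so they are equal.
\end{proof}

\begin{proposition}\label{p:case2}
If the complements are not cyclic of prime power order, then there is an index-preserving projectivity from $G_1$ to $G_2$.
\end{proposition}

\begin{proof}
Fix a complement $M$. Given $A$, choose a complement $M'\geq A$, and let $A_0\le M$ be parallel to $A$ in $G_1$. Define $\psi(A)\le M'$ to be the subgroup parallel to $A_0$ in $G_2$. By Lemma~\ref{l:labels}, we have $\Lambda(\psi(A))=\Lambda(A)$ and $C_P(\psi(A))=C_P(A)$. So $A$ and $\psi(A)$ lie in the same complements, and $\psi(A)$ does not depend on $M'$. The same construction with the laws exchanged gives the inverse of $\psi$. We let $\psi$ fix the primary subgroups of $P$.

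Let $K\cdot_1W$ be a subgroup of $G_1$, with $K\le M'$ and $W\le P$. Conjugate $K$ into $M$ by an element of $P$ in $G_1$. The result is a subgroup of $G_2$ by Lemma~\ref{l:M}. Conjugate it back into $M'$ by an element of $P$ in $G_2$, obtaining $K'$. Then $|K'|=|K|$, and the primary subgroups of $K'$ are the $\psi(A)$ with $A\le K$. In particular $K'$ normalizes $W$ in $G_2$.

The primary $p'$-subgroups of $K\cdot_1W$ are the conjugates $A^w$ in $G_1$, with $A\le K$ and $w\in W$. By construction, $\psi(A^w)$ is the subgroup of $(M')^w$ that is parallel to $\psi(A)$ in $G_2$. If $W=P$, it lies in $K'\cdot_2W$. If $W\ne P$, then \eqref{e:cosets} gives $\psi(A)^w\le\psi(A)\cdot_2W$, so $\psi(A^w)=\psi(A)^w$ again lies in $K'\cdot_2W$.

Thus $\psi$ maps the primary subgroups of $K\cdot_1W$ into those of $K'\cdot_2W$. By symmetry it maps them onto those, and every subgroup of $G_2$ arises in this way. So $\psi$ induces an index-preserving projectivity.
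\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A projectivity as in the statement gives an isomorphism of complexes by \cite[Prop.~2.23]{LS}. Conversely, if the complexes are isomorphic, then by Proposition~\ref{p:cyclic} we may assume that the laws are compatible, and we may arrange \eqref{e:P}. This concludes the proof if $G=P$. Otherwise apply Proposition~\ref{p:case1} or Proposition~\ref{p:case2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Statement (1) follows from Theorem~\ref{t:main} and \cite[Prop.~2.23]{LS}. So does (2), because a nontrivial group with $\Sigma(G)=\tilde\Sigma(G)$ is either a $p$-group or a Frobenius group with a nontrivial normal Sylow subgroup \cite[Thm.~1.3 and \S 4.1]{LS}.

For (3), the subgroup lattice of $G_i\times C_p$ is the product of the lattices of the factors, and $G_i$ is its only subgroup of index $p$. So index-preserving projectivities between the products correspond to those between $G_1$ and $G_2$, and Theorem~\ref{t:main} applies.

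For (4), Dornhoff \cite[Thm.~1]{Dor} proved that the integers $n$ such that every group of order $n$ has a nontrivial normal Sylow subgroup have density $1$.
\end{proof}

\noindent
The normal Sylow subgroup enters our argument in two ways: it can be recognized from the element orders, and it is acted on coprimely. The following would be a natural first step towards the remaining cases of the conjecture.

\begin{question}
Do two compatible group laws always have the same Fitting subgroup?
\end{question}

\end{document}
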